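# A short proof of the 2-handle formula for Floer lasagna modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen identified the Floer lasagna module of a 2-handlebody with the cabled link Floer homology of its attaching link. We give a short proof of this theorem in full generality. The only Floer homology group we need to know is that of the two-component unlink.

## 1. Introduction

Let $W$ be obtained from $B^4$ by attaching 2-handles along a framed link $K$. Let $\mathbb L=(L,\mathbf w,\mathbf z)$ be a multi-based link in $\partial W$ that misses the handles.

**Theorem** (Chen [C, Theorem 1.1]). *Capping cables of $K$ with parallel copies of the core discs induces a grading-preserving isomorphism*
$$\Phi:\widehat{cHFL}(\mathbb L,K)\longrightarrow \mathcal{FL}(W,\mathbb L).$$

**Previous proofs.** Lasagna modules are due to Morrison, Walker and Wedrich [MWW]. Manolescu and Neithalath [MN] proved the Khovanov–Rozansky version of the theorem by cutting a filling along the cocores and following a generic isotopy. Chen uses this plan, and so do we.

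In Floer theory the surfaces carry dividing sets, which must be moved onto the cocores before cutting. The difficulty is to show that the result does not depend on how they are moved. For this, Chen introduces "almost model" fillings and decomposes the Floer homology of links with extra basepoints. He then uses formulas for four quasi-stabilization maps to reduce arbitrary decorated discs to standard ones [C, Lemmas 3.7–3.11]. A separate computation compares two decorations of the pair of pants.

Martin, Stelow and Wattal [MSW, Example 5.2] state a 2-handle formula for general link homology theories, but refer to the argument of [MN] for bijectivity and omit the details. The computations in [Mc] and [AGL] take Chen's theorem as input. Chen's is the only proof I know that treats the dividing sets.

**What is new.** The theorem is Chen's. The proof is simplified in two ways.

1. We cut along the cocores by passing to polar coordinates. A transverse surface then ends exactly on a cable, also in families. The inverse map therefore needs no straightening or truncation of the surface, and no almost model fillings.
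2. One bypass relation moves a cocore from one dividing arc to the next (Lemma 3). Its third term vanishes because of a symmetry of a four-holed sphere (Lemma 2). This replaces the entire quasi-stabilization analysis. No cable component ever has more than two basepoints, and the two pants maps need not be compared.

Lemma 2 also supplies a step that I could not find in [C]. In [C, Lemma 3.10], terms with a closed dividing curve are discarded because they vanish in $\mathcal{FL}$. To construct the inverse of $\Phi$, one needs them to vanish in $\widehat{cHFL}$, even when the curve passes through a cocore.

## 2. Definitions and quoted facts

Everything is smooth and oriented, and coefficients are in $\mathbb F_2$. We write $H$ for $\widehat{HFL}$ of a multi-based link in a 3-sphere. A cobordism and its induced map have the same name.

### 2.1. Fillings

A *decoration* of a surface $\Sigma$ is a properly embedded 1-manifold $\mathcal A$ that meets every component and divides $\Sigma$ into two coloured parts $\Sigma_{\mathbf w}$ and $\Sigma_{\mathbf z}$. Each arc of $\partial\Sigma\setminus\mathcal A$ contains exactly one basepoint, of its own colour.

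A *filling* $\mathcal F$ of $(W,\mathbb L)$ consists of:

- finitely many disjoint input balls $B_i\subset\operatorname{int}W$;
- multi-based links $\mathbb L_i\subset\partial B_i$, with labels $v_i\in H(\mathbb L_i)$;
- a decorated surface $(\Sigma,\mathcal A)$ in the complement of the balls, running from $\bigsqcup\mathbb L_i$ to $\mathbb L$.

We quote three properties of link Floer homology.

**(F1) Functoriality** [Z1, Theorems A and B]. Decorated cobordisms induce maps that are diffeomorphism invariant and compatible with gluing.

So a filling $\mathcal F$ of a 4-ball has an evaluation $\operatorname{ev}\mathcal F=\Sigma(\bigotimes v_i)$ in $H$ of its boundary link. This is unchanged by isotopy rel boundary. It is also unchanged by *ball replacement*, in which the part of a filling inside a ball is replaced by that ball, labelled with the evaluation of that part.

**(F2) Bypass relation** [Z2, Lemma 1.4]. Suppose three decorations agree outside a disc, and inside it consist of three parallel arcs, in the three positions related by $120^\circ$ rotations. Then their maps sum to zero.

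We use this in the following form. To *cut* a band of one colour is to recolour a thin strip running across it from $\mathcal A$ to $\mathcal A$. A *tripod* is a hexagon of one colour with three alternate sides on $\mathcal A$, viewed as a Y with three legs. Cutting any one leg leaves three parallel arcs in a disc around the Y. Hence *the three maps obtained by cutting one leg of a tripod sum to zero.*

**(F3) Alexander gradings** [Z3, Theorems 1.4 and 2.14]. There is an Alexander grading for each link component. Let $S$ be a component of a decorated surface in a 4-ball with input balls removed. Under the induced map, the sum of the gradings of the outgoing circles of $S$ exceeds that of its incoming circles by
$$\tfrac12\big(\chi(S_{\mathbf w})-\chi(S_{\mathbf z})\big).$$
For the two-component unlink with two basepoints on each component, $H$ is supported in Alexander bigrading $(0,0)$ [OS].

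The *Floer lasagna module* $\mathcal{FL}(W,\mathbb L)$ is spanned by fillings, modulo multilinearity in the labels, isotopy rel $\partial W$, and ball replacement. Its gradings are
$$M(\mathcal F)=\chi(\Sigma_{\mathbf w})-|\mathbf w|+\sum M(v_i),\qquad A(\mathcal F)=\tfrac12\big(\chi(\Sigma_{\mathbf w})-\chi(\Sigma_{\mathbf z})\big)+\sum A(v_i).$$
Here $A(v_i)$ is the total Alexander grading, and $M$ is normalized so that the top class of $\widehat{HF}(S^3,\mathbf w)$ has degree $0$. For a filling of a ball, these are the gradings of its evaluation [Z3, Theorem 1.4]. The relations are therefore homogeneous, by additivity of $\chi$. The constant $-|\mathbf w|$ is not written in [C], but it is already needed when $K=\emptyset$.

### 2.2. Cabled homology

The framing identifies a neighbourhood of each component $K_i$ with $S^1\times D^2$. A *configuration* $\mathbf y$ is a finite set of points in the interiors of these discs $D^2$, each with a sign and an angle.

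A point $y\in\mathbf y$ determines the circle $S^1\times\{y\}$. We orient it by the sign, and put a $\mathbf w$ basepoint at the given angle and a $\mathbf z$ basepoint opposite. Let $\mathbb L(\mathbf y)\subset S^3$ be the union of $\mathbb L$ and these circles, and put $H(\mathbf y)=H(\mathbb L(\mathbf y))$. We use two kinds of cobordism in $S^3\times I$.

*Traces.* A path of configurations sweeps out a union of decorated cylinders, its *trace*. The induced map is invertible and depends only on the homotopy class of the path.

*Pants.* Let $J\subset D^2$ be an arc missing $\mathbf y$, with opposite signs and any angles at its ends. Push the annulus $S^1\times J\subset S^3\times\{1\}$ down until a small disc in it leaves through $S^3\times\{0\}$. Together with the product on $\mathbb L(\mathbf y)$, this gives
$$P:\mathbb L(\mathbf y)\sqcup U\longrightarrow\mathbb L(\mathbf y\cup\partial J),$$
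where $U$ is a split unknot with two basepoints. Decorate the pair of pants by three *seams*, one joining each pair of boundary circles. There are two colourings, distinguished by the cyclic order in which the boundary of the $\mathbf w$ hexagon meets $U$, the positive circle and the negative circle. Fix either one. Let $D:\mathbb L(\mathbf y)\sqcup U\to\mathbb L(\mathbf y)$ cap $U$ by a disc with one dividing arc.

The components of the configuration space are indexed by the numbers $\mathbf k=(k_i^+,k_i^-)_i$ of points of each sign. Choose a configuration $\mathbf y_{\mathbf k}$ in each component, with all angles zero. Chen's definition is
$$\widehat{cHFL}(\mathbb L,K)=\Big(\bigoplus_{\mathbf k}H(\mathbf y_{\mathbf k})\Big)\Big/\big(\tau v\sim v,\ \ Pu\sim Du\big),$$
with $M$ shifted up by the number of points of $\mathbf y_{\mathbf k}$. Here $\tau$ runs over the traces of sign-preserving braids and of full turns of one angle (the basepoint moving maps). One $P$ is chosen for each $\mathbf k$ and each handle.

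These braids and turns generate the fundamental group of each component. So every $v\in H(\mathbf y)$ has a well-defined class $[v]\in\widehat{cHFL}$, obtained by transporting it to $\mathbf y_{\mathbf k}$ along any path. Moreover,
$$[\tau v]=[v]\ \text{ for every trace }\tau,\qquad [Pu]=[Du]\ \text{ for every pants cobordism }P.\tag{1}$$
To see the second identity, deform $P$ to the chosen one: move $\mathbf y\cup J$ in the disc, move the small disc in the annulus, and turn the ends of the seams around the boundary circles. This only composes $P$ and $D$ with traces of isotopies, the same one at their common incoming end.

*The empty link.* Link Floer homology is defined for nonempty links, but when $L=\emptyset$ the summand $\mathbf k=0$ involves the empty link. We read $H(\emptyset)$ as $\mathcal{FL}(B^4,\emptyset)$, as the case $K=\emptyset$ of the theorem forces. On that summand, $\operatorname{ev}$ takes a filling to its class and $\Phi$ is induced by $B^4\subset W$. The proof below needs no other change.

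## 3. Proof of the theorem

### Step 1. Cutting along the cocores

Write each handle as $D^2\times D^2$ with coordinates $(x,y)$, attached along $|x|=1$. Let $C$ be the union of the cocores $\{x=0\}$.

Call a filling *transverse* if its input balls miss $C$ and $\Sigma$ is transverse to $C$. The points of $\Sigma\cap C$ are its *punctures*. Call a transverse filling *adapted* if every puncture lies on $\mathcal A$.

A *slide* moves the decoration by an isotopy of $\Sigma$ fixed near $\partial\Sigma$. It extends to an isotopy of $W$. Every filling is isotopic to an adapted one: shrink the balls off $C$, make $\Sigma$ transverse, and slide $\mathcal A$ onto the punctures. The last step is possible because $\mathcal A$ meets every component.

Using polar coordinates $x=re^{i\theta}$, replace each handle by $[0,1]\times S^1\times D^2$. The resulting manifold $\widehat W$, the real oriented blow-up of $W$ along $C$, is $B^4$ with a collar added to each attaching region. Absorbing these collars, we identify $\widehat W$ with $B^4$ once and for all.

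An adapted filling $\mathcal F$ lifts to a filling $\widehat{\mathcal F}$ of this ball. Indeed, near a puncture $\Sigma$ is a graph $y=\varphi(x)$. Its lift $y=\varphi(re^{i\theta})$ is smooth up to $r=0$, where its boundary is $S^1\times\{\varphi(0)\}$. The dividing arc through the puncture lifts to two arcs ending at antipodal points of this circle. Placing basepoints midway between them, we find that $\widehat{\mathcal F}$ has boundary $\mathbb L(\mathbf y)$ for a configuration $\mathbf y$.

Define the *value* of $\mathcal F$ to be
$$\langle\mathcal F\rangle=[\operatorname{ev}\widehat{\mathcal F}]\in\widehat{cHFL}(\mathbb L,K).$$
Steps 2–4 will show that the value is an isotopy invariant. The first case is immediate.

**Lemma 1.** *The value is constant along an isotopy through adapted fillings.*

*Proof.* The lifts $\widehat{\mathcal F}_t$ form a smooth family, with boundaries $\mathbb L(\mathbf y_t)$. Follow $\widehat{\mathcal F}_t$ by the trace of the path from $\mathbf y_t$ to $\mathbf y_1$. The resulting family has fixed boundary, so its evaluation is constant by (F1). Now apply (1). ∎

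### Step 2. A cut next to a cable circle gives zero

Choose a point of $\mathbf y$ and a colour. Let $\kappa:H(\mathbf y)\to H(\mathbf y)$ be the product cobordism in which the band of that colour, over the chosen circle, has been cut. (This is a basepoint action.) By (F3), $\kappa$ changes the Alexander grading of that circle by $\pm1$ and preserves the others.

**Lemma 2.** *For all $v\in H(\mathbf y)$, we have $[\kappa v]=0$.*

*Proof.* We construct a cobordism $G$ such that $[Gv]=[v]$ for all $v$, and $G\kappa=0$. It follows that $[\kappa v]=[G\kappa v]=0$.

Measure $\theta$ from the angle of the chosen point. Take a short segment $J_0\subset D^2$ through that point, and consider the rectangle $R=J_0\times I$. Mark the chosen point $0$ on the bottom edge, and three points $1,2,3$ in order on the top edge. They have two crossingless matchings,
$$T=\{01,\,23\},\qquad T'=\{03,\,12\}.$$

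Let $G\subset S^1\times R\subset S^3\times I$ be the surface whose slice at $\theta$ is $T$ for $0<\theta<\pi$ and $T'$ for $\pi<\theta<2\pi$, with saddles at $\theta=0,\pi$. Explicitly, identify $R$ with the unit disc in the $(a,b)$-plane, with the four points on the axes. Then
$$G=\{4ab=(1-a^2-b^2)\sin\theta\}.$$
This is a four-holed sphere. Circles $1$ and $3$ have the sign of circle $0$, and circle $2$ has the opposite sign. Decorate $G$ by its slices at $\theta=\pm\pi/2$, and add the product cobordism on all other link components.

Shrinking the interval on which the slice is $T'$ shows that

> $G$ is the cylinder $S^1\times 01$ joined by a thin tube to the annulus $S^1\times 23$.

The waist $c$ of this tube meets the dividing set twice. It splits $G$ into pairs of pants $(0,1,c)$ and $(c,2,3)$, each decorated by three seams. Shrinking the other interval gives the same description with $1$ and $3$ exchanged, and a second waist $c'$.

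*(a) $[Gv]=[v]$.* The boundary of the $\mathbf w$ half of $G$ meets the four circles in the cyclic order $0,1,2,3$ or its reverse. Since $1$ and $3$ have the same sign, the pants $(c,2,3)$ and $(c',1,2)$ carry the two different colourings. Exchanging the names $1$ and $3$ if necessary, assume that $(c,2,3)$ carries the one we fixed.

Let the tube climb from the cylinder to the underside of the annulus, and split $S^3\times I$ at the level of $c$. This writes $G=PE$. Capping $c$ leaves a cylinder with a finger on it, and retracting the finger shows that $DE$ is a trace. By (1),
$$[Gv]=[PEv]=[DEv]=[v].$$

*(b) $G\kappa=\kappa_1G$, where $\kappa_1$ is the cut of the same colour at circle $1$.* Let $B$ be a small 4-ball around the disc that spans the tube at $c$. It meets $G$ in an annulus. The boundary of this annulus is a two-component unlink with two basepoints on each component.

The hexagon of our colour in $(0,1,c)$ is a tripod. By (F2),
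$$G\kappa+\kappa_1G+G_c=0,$$
where $G_c$ has its cut inside $B$. By (F3), the cut annulus in $B$ evaluates to an element of total Alexander grading $\pm1$ in $H$ of the unlink. This element is zero, so $G_c=0$.

*(c) The image of $G$ lies in the summand where the Alexander gradings $A_1$ and $A_3$ agree.* Replace the uncut annulus in $B$ by its evaluation, which lies in bigrading $(0,0)$. The pants $(0,1,c)$ become a separate component of the surface, with one hexagon of each colour. By (F3), $G$ sends the summand $A_0=s$ into the summand $A_1=s$. The same argument at $c'$ shows that it sends it into $A_3=s$.

By (c), the image of $G\kappa$ lies in $A_1-A_3=0$, while the image of $\kappa_1G$ lies in $A_1-A_3=\pm1$. By (b) these maps are equal, so both vanish. ∎

The device in (b), killing one term of a bypass relation by its Alexander grading, also appears in Chen's comparison of the two pants decorations.

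### Step 3. Sliding the decoration

**Lemma 3.** *Suppose $\Sigma$ has no closed component. Then two adapted decorations related by a slide give the same value.*

*Proof.* We fix everything except the decoration, and write $\langle\mathcal A\rangle$ for the value.

*One puncture.* Let $\mathcal A$ be adapted. Let $N\subset\operatorname{int}\Sigma$ be a disc containing exactly one puncture $p$, in its interior. For a decoration $\mathcal B$ equal to $\mathcal A$ outside $N$, and a point $q\in\mathcal B\cap\operatorname{int}N$, put
$$f(\mathcal B,q)=\langle g\mathcal B\rangle,$$
where $g$ is a diffeomorphism supported in $\operatorname{int}N$ with $g(q)=p$. Any two choices of $g$ are isotopic through such maps, because a disc with one marked point has trivial mapping class group. So $f$ is well defined by Lemma 1. It depends only on the isotopy class of the pair $(\mathcal B,q)$ in $N$, rel boundary.

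We claim that
$$f(\mathcal A,q)=\langle\mathcal A\rangle\quad\text{for all }q\in\mathcal A\cap\operatorname{int}N.\tag{2}$$
This holds for $q=p$. Join $p$ to any other such point by an embedded arc in $\operatorname{int}N$ transverse to $\mathcal A$. It suffices to compare consecutive points $q,q'$ at which this arc meets $\mathcal A$. Let $\gamma$ be the subarc between them. Its interior has one colour, say $\mathbf z$.

Form $\mathcal B$ by recolouring with $\mathbf w$ a thin band along one side of $\gamma$. This band joins the $\mathbf w$ regions behind $q$ and $q'$, and has $\gamma$ as an edge. So the midpoint $o$ of $\gamma$ lies on $\mathcal B$.

When $o$ is moved to $p$ and blown up, the band becomes a tripod. Its legs run towards $q$, towards $q'$, and to the new boundary circle.

- Cutting the leg towards $q'$ leaves $o$ on a finger that retracts to $q$. The value is $f(\mathcal A,q)$.
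- Cutting the leg towards $q$ likewise gives $f(\mathcal A,q')$.
- Cutting the third leg composes the evaluation with $\kappa$. The value is $0$ by Lemma 2.

By (F2), $f(\mathcal A,q)=f(\mathcal A,q')$. This proves (2).

*All punctures.* Let $\mathcal A_t$ be a slide with $\mathcal A_0$ and $\mathcal A_1$ adapted. It fixes a collar of $\partial\Sigma$. Every component of $\Sigma$ has boundary, so we can join the punctures $p_j$ by disjoint arcs to points $q_j\in\mathcal A_0$ inside that collar. Then $q_j\in\mathcal A_t$ for all $t$.

Thicken the arcs to disjoint discs $N_j$. Choose $g_j$ supported in $\operatorname{int}N_j$ with $g_j(q_j)=p_j$, and let $g=\prod g_j$. Every $g\mathcal A_t$ is adapted. Therefore
$$\langle\mathcal A_0\rangle=\langle g\mathcal A_0\rangle=\langle g\mathcal A_1\rangle=\langle\mathcal A_1\rangle.$$
The outer equalities follow from (2), one disc at a time, and the middle one from Lemma 1. ∎

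### Step 4. Arbitrary isotopies

We use the same general position fact as [MN] and [C]; see [FQ, §§1.5–1.6]. Suppose an isotopy of a surface keeps its boundary off $C$, and begins and ends transverse to $C$. Then it can be deformed, rel endpoints, into a sequence of isotopies through transverse surfaces, finger moves across $C$, and inverses of finger moves. (Make its track transverse to $C\times I$, and make time a Morse function on the intersection 1-manifold. The minima are the finger moves and the maxima are their inverses.)

We take finger moves in the following standard form. Let $Q=\{|x|\le\varepsilon\}\times J$ be a small solid cylinder, where $J$ is a short arc in a cocore. A thin finger leaves $\Sigma$ along an arc and approaches $C$ radially, until its tip is a small disc in the wall $\{|x|=\varepsilon\}\times J$. The tip is then pushed across $Q$ and becomes the rest of $\partial Q$. This creates two punctures, at $\partial J$.

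**Lemma 4.** *Isotopic adapted fillings have the same value.*

*Proof.* Let $h_t$ be an isotopy of $W$ taking $\mathcal F_0$ to $\mathcal F_1$. We first make two changes to $\mathcal F_0$ away from $C\cup h_1^{-1}(C)$, and the corresponding changes to $\mathcal F_1$. By (F1) and Lemma 1, they do not affect the values.

- On each closed component of $\Sigma$, perform a ball replacement in a tiny ball centred on $\mathcal A$. Now $\Sigma$ has no closed component.
- Perturb $h_t$, rel endpoints, so that the paths of the centres of the input balls miss $C$. This is possible since $1+2<4$. Then shrink the balls so that they miss $C$ at all times.

By Lemma 3, we may define the value of any transverse filling without closed components by first sliding its decoration to an adapted one. It remains to check that this value survives both kinds of move.

*Isotopy through transverse fillings.* The punctures move along disjoint paths in $\Sigma$. Start with an adapted decoration and slide it along with them. Then Lemma 1 applies.

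*Finger move.* Slide $\mathcal A$ so that it is adapted and passes through the starting point of the finger. The thin finger then carries a single dividing arc.

In $\widehat W$, the sphere $\partial Q$ becomes the pushed-in annulus $S^1\times J$. Take $\varepsilon$ small, and take a collar of $\partial\widehat W$ slightly thicker than $\varepsilon$. Just before the tip crosses $Q$, the lifted filling in this collar is $D$. Just afterwards, its surface is that of $P$. Outside the collar nothing changes; let $u$ be the evaluation of that part.

After the move, the end of the finger is a disc with two punctures and one dividing arc. Slide the arc within this disc so that it passes through both punctures, in the order that gives the fixed colouring. It then lifts to the three seams of $P$. The values before and after the move are thus $[Du]$ and $[Pu]$, which agree by (1). ∎

### Step 5. The two maps

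For any filling $\mathcal F$, let $\Psi(\mathcal F)$ be the value of an adapted filling isotopic to it. By Lemma 4, this is well defined and isotopy invariant. It is multilinear in the labels.

Suppose $\mathcal F'$ comes from $\mathcal F$ by replacement in a ball $B'$. An isotopy that makes $\mathcal F'$ adapted moves $B'$ off $C$, so it also makes $\mathcal F$ adapted. The two lifts then differ by a ball replacement, and have the same evaluation by (F1). We obtain a linear map
$$\Psi:\mathcal{FL}(W,\mathbb L)\longrightarrow\widehat{cHFL}(\mathbb L,K).$$

For $v\in H(\mathbf y)$, let $\Phi(v)$ be Chen's model filling. Its one input ball is a slightly shrunken $B^4$, labelled by $v$. Its surface is the product on $\mathbb L(\mathbf y)$ together with the core discs $D^2\times\{y\}$ for $y\in\mathbf y$, each divided by a diameter.

*$\Phi$ respects the relations.* Let $S$ be a cobordism in $S^3\times I$ ending at a link $\mathbb L(\mathbf y)$. By ball replacement, $\Phi(Su)$ is the filling with label $u$ whose surface is $S$ capped by core discs.

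If $S$ is a trace, shortening its path to a constant one, and moving the core discs along, is an isotopy to $\Phi(u)$. If $S=P$, the pants and the two new core discs form a disc with one dividing arc. Pushing this disc back across $D^2\times J$ is an isotopy to the cap of $D$, so $\Phi(Pu)=\Phi(Du)$. Hence $\Phi$ is defined on $\widehat{cHFL}(\mathbb L,K)$.

*$\Phi$ is injective.* The filling $\Phi(v)$ is adapted, and its lift is a product. So $\Psi\Phi[v]=[v]$.

*$\Phi$ is surjective.* Take an adapted filling. Near each puncture, flatten the graph $y=\varphi(x)$ and straighten the dividing arc. The filling now meets $\{|x|\le\varepsilon\}$ in flat discs divided by diameters. Expand this region radially to the whole handle, pushing everything else into $B^4$. The expansion can be cut off near $\partial W$, since $L$ misses the handles. One ball replacement now gives a filling $\Phi(v)$.

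*$\Phi$ preserves the gradings.* In $\Phi(v)$, each of $\Sigma_{\mathbf w}$ and $\Sigma_{\mathbf z}$ consists of $|\mathbf w|+|\mathbf y|$ discs. Hence $A(\Phi(v))=A(v)$ and $M(\Phi(v))=M(v)+|\mathbf y|$. This is exactly the shift in the definition of $\widehat{cHFL}$.

This proves the theorem. ∎
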